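# Murphy's law for regular models of Jacobians and of powers of hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete discretely valued field with perfect residue field $k$ of characteristic $p>0$, and let $Z$ be any variety over $\bar k$. We construct a Jacobian over $K$ all of whose regular models have a component dominating $Z$. We also construct a curve $H$, hyperelliptic if $p=2$, such that all regular models of some power $H^n$ have a component stably birational to $Z$. In both cases $Z$ appears as a moduli space of wildly ramified extensions.

## 1. Introduction

Regular models of hyperelliptic curves in odd residue characteristic can be read off from cluster pictures [Mus]. It is natural to ask for similar descriptions in every residue characteristic, and for the varieties attached to a curve, namely its Jacobian and its powers. We show that under wild ramification the unavoidable components of these models are as complicated as arbitrary varieties.

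### 1.1. Overview

Throughout, $K$ is a complete discretely valued field with ring of integers $O_K$, uniformiser $\pi$, and perfect residue field $k$ of characteristic $p>0$. The characteristic of $K$ is arbitrary. Curves are smooth, projective and geometrically connected.

In the Kodaira–Néron classification every component has genus at most $1$. A semistable abelian variety has a regular model whose geometric components are birational to semi-abelian varieties [Kün]. In neither case does a component dominate a curve of genus $2$. In general the situation is the opposite:

*Every variety over $\bar k$ is dominated by a component of every regular model of some Jacobian over $K$.*

### 1.2. Main result

Let $X/K$ be an integral smooth proper variety. A *model* of $X$ is an integral, flat, separated $O_K$-scheme of finite type with function field $K(X)$. A *regular model* is a model that is regular and proper. We do not insist that its generic fibre be $X$.

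A *prime divisor* of $K(X)$ is a discrete valuation $w$ whose ring $O_w$ dominates $O_K$ and whose residue field has transcendence degree $\dim X$ over $k$. These are the valuations of the components of special fibres of normal models [Liu, Theorem 8.3.26].

Fix a dense subfield $K_0\subseteq K$, for instance $\mathbb Q\subset\mathbb Q_p$, and an integral variety $Z/\bar k$.

**Theorem 1.1 (Jacobians).** *There are a curve $C/K_0$, with Jacobian $J$, and a prime divisor $w$ of $K(J)$ with the following property. If $w$ is centred at a regular point of a model $\mathcal X$ of $J_K$, then some irreducible component of $\mathcal X_{\bar k}$ has a dominant rational map to $Z$. In particular, every regular model of $J_K$ has such a component.*

**Theorem 1.2 (Powers).** *There are a curve $H/K_0:\ z^p-z=f(x)$, an integer $n$, and a prime divisor $w$ of $K(H^n)$ with the following property. If $w$ is centred at a regular point of a model $\mathcal X$ of $H_K^n$, then $w$ is a component of $\mathcal X_k$, and one of its geometric components is birational to $Z\times\mathbb P^{n-\dim Z}$. In particular, every regular model of $H_K^n$ has such a component.*

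For example, every variety over $\bar{\mathbb F}_2$ is stably birational to a component of every regular model over $\mathbb Z_2$ of a power of some hyperelliptic curve over $\mathbb Q$.

**Corollary 1.3.** *Suppose that over one field $K$ all powers of the curves $z^p-z=f(x)$ have regular models with strict normal crossings. Then every variety over $\bar k$ is stably birational to a smooth proper variety.*

We do not prove that regular models exist. This is why the theorems are stated in terms of $w$: models that are regular at the centre of a given prime divisor always exist. The dimensions of $J$ and $H^n$ depend on $Z$.

### 1.3. Example

Let $K=\bar{\mathbb F}_2((\pi))$ and let $Z$ be the Fermat curve $y_1^5+y_2^5=1$. The construction for Theorem 1.2 gives a hyperelliptic curve $H$ which, over two disjoint unit discs, looks like
$$z_1^2+z_1=\pi^{-9}+\pi^{-1}y_1^{40},\qquad z_2^2+z_2=\pi^{-9}+\pi^{-1}(y_2^5+1)^8 .$$
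A quadratic point above either disc generates a field that depends only on the residue $\bar y_i$. The two fields agree exactly when $(\bar y_1,\bar y_2)\in Z$. As a result, every regular model of the surface $H\times H$ has a component of multiplicity $2$ birational to $Z\times\mathbb P^1$. Here regular models exist by [CP].

### 1.4. Related works of other authors

Explicit regular models of curves are constructed in [D2M2], [Dok] and [Mus]; for double covers see also [Liu2]. Powers of log smooth models can be resolved by toric methods [Kat]. Künnemann [Kün] treats semistable abelian varieties, and [HN] studies Néron models under tame and wild ramification. Lorenzini [Lor] shows that wild quotient singularities of surfaces are resolved by trees of rational curves. We know of no earlier example of an abelian variety all of whose regular models have a component dominating a curve of genus $2$.

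Resolution of singularities is known in dimension three [CP]. Perry and Schreieder [PS] sketch a proof over perfect fields of large characteristic, and report an anonymous Lean proof in all positive characteristics. We use neither. Our theorems restrict the outcome of any method of resolution.

The name "Murphy's law" comes from [Vak], and encoding a variety by elementary equations is standard in universality theorems. Lemma 5.1 adapts Néron's argument on $\omega$-minimal components [BLR, §4.3], in the language of weights [MN]. Artin–Schreier equations in characteristic $0$ go back to [MW], and we pass to characteristic $p$ by truncation as in [Del]. The invariant of §6 is motivated by the tropicalisation of Jacobians [BR].

## 2. Families of Artin–Schreier equations

**Lemma 2.1.** *The variety $Z$ is birational to a smooth closed subvariety of $\mathbb A^n_{\bar k}$, with $n\ge2$, which is the set of common zeros of finitely many polynomials*
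$$\Phi_j=a_{1j}(y_1)+\dots+a_{nj}(y_n).$$
*We can also arrange that for each $i$ some $a_{ij}(y)$ equals $\pm y$.*

*Proof.* Start with a smooth affine open subset of $Z$, closed in an affine space of positive dimension. The functions $1,\lambda,\lambda^p,\lambda^{p+1}$ are linearly independent on $\bar k$. Hence there are $c_l,\lambda_l\in\bar k$ with
$$X^pY=\sum_{l=1}^4c_l(X+\lambda_lY)^{p+1}.$$
So, set-theoretically, the relation $y=y'y''$ is expressed by the equations
$$u_l=y'+\lambda_l\,y''^{\,p},\qquad y^p=\sum_l c_lu_l^{p+1},$$
in which the variables are separated. In this way adjoin a variable for each monomial up to the degree of the original equations. These equations then become linear. The resulting zero set is the graph of a polynomial map on the original variety. Finally, duplicate each variable by an equation $y-y'=0$. ∎

From now on $Z\subset\mathbb A^n$ is as in the lemma. The last condition of the lemma is needed only for Theorem 1.1.

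**Notation 2.2.** Choose distinct positive integers $b_j$ prime to $p$, one for each $\Phi_j$, and set:

| Symbol | Value |
|---|---|
| $q$ | $p^{n-1}$ |
| $b$ | $1+\max_j b_j$ |
| $c$ | $(2b+1)q-1$ |
| $Q$ | a power of $p$ greater than $b$ |
| $\delta$ | $\max_{i,j}\deg a_{ij}$ |
| $N$ | $pc+b+qQ\delta$ |

Choose a finite Galois extension $K'/K$, with uniformiser $\varpi$ and residue field $k'$. We require that $k'$ contain $\mathbb F_q$ and the coefficients of the $a_{ij}$, and that $v(p)>N$. Here and below, valuations are written $v$ and scaled so that $v(\varpi)=1$. Put
$$e=v(\pi),\qquad m=eq.$$

Regard $O_{K'}$ as a $W(k')$-algebra and lift the $a_{ij}$ to $W(k')[y]$, preserving degrees. Let $\beta_1,\dots,\beta_{n-1}$ and $\beta^*_1,\dots,\beta^*_{n-1}$ be the Teichmüller lifts of two trace-dual bases of $\mathbb F_q/\mathbb F_p$. Let $\beta_n=-\sum_{i<n}\beta_i$. Define
$$f_i(y)=\beta_i\varpi^{-c}+\sum_j\varpi^{-b_j}a_{ij}(y)^{qQ}\qquad(1\le i\le n).$$

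**Definition 2.3.** Consider a real-valued field whose valuation ring is a $W(k')$-algebra, with a chosen element $\varpi$ of value $1$ and with $v(p)>N$. An *approximate solution* in this field is a tuple $(y_i,z_i)_{1\le i\le n}$ such that
$$v(y_i)\ge-\frac1{qQ\delta},\qquad v\big(z_i^p-z_i-f_i(y_i)\big)\ge0. \tag{1}$$

The first inequality gives $v(\varpi^{-b_j}a_{ij}(y_i)^{qQ})\ge-b$. Hence $v(z_i)\ge-c/p$.

**Lemma 2.4.** *Suppose (1) holds for all $i<n$. Then $\tau=\varpi^{2b+1}\sum_{i<n}\beta_i^*z_i$ satisfies $v(\tau^q/\varpi-1)>b$.*

*Proof.* Put $W_l=\sum_{i<n}(\beta_i^*)^{p^l}z_i$, so that $W_{n-1}=W_0$. By duality, $\sum_{i<n}(\beta_i^*)^{p^l}\beta_i$ is congruent modulo $p$ to $1$ if $l=n-1$, and to $0$ if $0<l<n-1$. Since $v(p)>c$, we obtain
$$W_l^p=W_{l+1}+r_l\quad(0\le l<n-2),\qquad W_{n-2}^p=\varpi^{-c}+W_0+r_{n-2},$$
where $v(r_l)\ge-b$.

Let $U$ be the group $\{u: v(u-1)>b\}$. As $c>2bq$ and $v(W_0)\ge -c/p$, we have $W_{n-2}^p\in\varpi^{-c}U$. For $l<n-2$, descending induction gives $v(W_{l+1})\le-c/q<-2b$ and so $W_l^p\in W_{l+1}U$. Therefore $W_0^q\in\varpi^{-c}U$. Finally $\tau^q=\varpi^{c+1}W_0^q$. ∎

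The next proposition says that an extension of degree $q$ having a tame approximate solution determines a point of $Z$, compatibly with specialisation. For an algebraically closed field $\kappa$ of characteristic $p$, write
$$\Omega_\kappa=\bigcup_{p\nmid \ell}\kappa((t^{1/\ell})).$$

**Proposition 2.5.** *Let $\Lambda$ be a perfect $k'$-domain and let $\varpi=ut^q$ with $u\in\Lambda[[t]]^\times$. Each homomorphism $\lambda:\Lambda\to\kappa$ to an algebraically closed field puts $\Omega_\kappa$ in the setting of Definition 2.3. Suppose an approximate solution exists for some injective $\lambda$.*

*Then there is $\mathbf y\in Z(\Lambda)$ such that, for every $\lambda$ and every approximate solution, the $y_i$ are integral and $(\bar y_1,\dots,\bar y_n)=\lambda(\mathbf y)$.*

*Proof.* Apply Lemma 2.4 for the injective $\lambda$. It shows that $u$ agrees with $(\tau/t)^q$ in all degrees $\le qb$. The exponents of $(\tau/t)^q$ lie in $q\mathbb Z_{(p)}$. Since $\Lambda$ is perfect, $u\equiv u_1^q \bmod t^{qb+1}$ for some $u_1\in\Lambda[[t]]^\times$. Replacing $t$ by $tu_1$, which does not change the fields $\Omega_\kappa$, we may assume $u\equiv1\bmod t^{qb+1}$.

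Let $\wp(x)=x^p-x$. Modulo $\wp\Lambda((t))+\Lambda[[t]]$ we can write
$$\beta_i\varpi^{-c}\equiv\sum_{l>0,\ p\nmid l}c_{il}t^{-l},\qquad c_{il}\in\Lambda,\quad \sum_{i=1}^nc_{il}=0 .$$

Now take any $\lambda$ and any approximate solution. Let $O$ be the valuation ring of $\Omega_\kappa$ and put $\mu_{ij}=t^{-b_j}a_{ij}(y_i)^Q$. Then $\mathrm{ord}_t\,\mu_{ij}\ge-b$, and $\varpi^{-b_j}a_{ij}(y_i)^{qQ}\equiv\mu_{ij}^q \bmod O$. Hence (1) gives
$$\sum_l\lambda(c_{il})t^{-l}+\sum_j\mu_{ij}\ \in\ \wp\Omega_\kappa+O. \tag{2}$$
The exponents of $\mu_{ij}$ lie in $-b_j+Q\mathbb Z_{(p)}$, so all exponents on the left of (2) are $p$-adic units. An element of $\wp\Omega_\kappa+O$ of negative order has order in $p\mathbb Z_{(p)}$. Thus the left side of (2) lies in $O$.

The cosets $-b_j+Q\mathbb Z_{(p)}$ are distinct, so for each $j$
$$\mu_{ij}+\sum_{l\equiv b_j\bmod Q}\lambda(c_{il})t^{-l}\in O.$$
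The terms with $l\ge b_j+Q$ vanish, because $\mathrm{ord}_t\,\mu_{ij}\ge-b$. Therefore $a_{ij}(y_i)^Q$ is integral, with residue $-\lambda(c_{i,b_j})$.

Taking $j$ with $a_{ij}(y)=\pm y$, we see that $y_i$ is integral and $\bar y_i=\lambda(\mathbf y_i)$, where $\mathbf y_i\in\Lambda$ is independent of $\lambda$ and of the solution. Summing over $i$ gives $\Phi_j(\bar y)^Q=0$ for all $j$. Using the injective $\lambda$, we conclude that $\mathbf y\in Z(\Lambda)$. ∎

## 3. Discoids and the curve $H$

Choose non-zero, pairwise non-conjugate generators $\alpha_1,\dots,\alpha_n\in O_{K'}$ of $K'/K$. Let $P_0$ be the product of $x$ and their minimal polynomials. Let $P=\pi^{-R}P_0$ with $R\geq 0$. For each root $\alpha$ of $P$ define
$$\rho_\alpha=1/P'(\alpha),\qquad y_\alpha=(x-\alpha)/\rho_\alpha,\qquad D_\alpha=\{v(y_\alpha)\ge0\},\qquad\chi_\alpha=P/y_\alpha\in K'[x].$$
Take $R$ so large that $v(\rho_\alpha)\ge v(\alpha-\alpha')+1$ for all roots $\alpha\ne\alpha'$. We have
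$$\chi_\alpha=\prod_{\alpha'\ne\alpha}\Big(1+\frac{\rho_\alpha y_\alpha}{\alpha-\alpha'}\Big),$$
and the following properties result.

- The discs $\{v(y_\alpha)>-1\}$ are disjoint, and on each of them $v(P)=v(y_\alpha)$.
- The set $\{v(P)\ge0\}$ is the union of the $D_\alpha$. Indeed, $v(P)\le v(y_\alpha)$ when $\alpha$ is a root nearest to $x$.
- We have $\chi_\alpha\in1+\varpi O_{K'}[y_\alpha]$, and $\chi_\alpha\in\varpi O_{K'}[y_{\alpha'}]$ for $\alpha'\neq\alpha$.

By the last property, $\chi_\alpha^{p^l}$ tends to $1$ on $D_\alpha$ and to $0$ on the other discs. So for large $l$ the polynomial
$$\Theta=\mathrm{Tr}_{K'/K}\sum_i\chi_{\alpha_i}^{p^l}\,f_i(y_{\alpha_i})\in K[x]$$
satisfies $\Theta-f_i(y_{\alpha_i})\in\varpi O_{K'}[y_{\alpha_i}]$ for all $i$, and $\Theta\in\varpi O_{K'}[y_0]$. Fix such a $\Theta$.

For an integer $B>\deg\Theta$ prime to $p$, put
$$\Psi=u+\pi^{c+1}P^B,\qquad f=\Theta/\Psi+\eta,\qquad u\in1+\pi^{c+1}O_K,\quad\eta\in\pi O_K .$$
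Then $\Psi\in1+\varpi^{c+1}O_{K'}[y_\alpha]$ for every $\alpha$, and
$$f-f_i(y_{\alpha_i})\in\varpi\Psi^{-1}O_{K'}[y_{\alpha_i}],\qquad f\in\varpi\Psi^{-1}O_{K'}[y_0]. \tag{3}$$
Let $H\subset\mathbb P^1\times\mathbb P^1$ be defined by $\Psi\cdot(z^p-z-\eta)=\Theta$. It has bidegree $(\deg\Psi,p)$.

**Lemma 3.1.** *For suitable $u$ and $\eta$ the curve $H$ is smooth. It is then geometrically connected, of genus $(p-1)(\deg\Psi-1)\geq n$, and the forms*
$$\frac{x^i\,dx}{\Psi\cdot(pz^{p-1}-1)},\qquad0\le i\le\deg\Psi-2,$$
*are regular.*

*Proof.* For all but finitely many $u$, the polynomial $\Psi$ is separable and prime to $\Theta$. Then $H$ is smooth above the roots of $\Psi$. At any other singular point we would have $pz^{p-1}=1$ and $df=0$. This is impossible in characteristic $p$. In characteristic $0$ it happens for only finitely many $\eta$, since $\Theta/\Psi$ has finitely many critical values. The remaining statements follow from ampleness and adjunction. ∎

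We always choose $u$ and $\eta$ as in the lemma. By Krasner's lemma and density, we may take $\pi,P,\Theta,u,\eta$ to be defined over $K_0$.

## 4. Model construction

Let $F'=K'(H^n)$, with coordinates $x_i,z_i$, and put $y_i=y_{\alpha_i}(x_i)$. We construct a regular scheme that captures the least ramified valuations above the polydisc $\Delta=D_{\alpha_1}\times\dots\times D_{\alpha_n}$.

We recall some facts from [Liu, §6.4] and [MN, §4.1]. A regular scheme, flat and essentially of finite type over $O_K$, has an invertible relative canonical sheaf. For a generically étale morphism $\mathcal Y\to\mathcal X$ of such schemes, the pull-back of $\omega_{\mathcal X}$ equals $\mathrm{Jac}_{\mathcal Y/\mathcal X}\cdot\omega_{\mathcal Y}$. Here $\mathrm{Jac}_{\mathcal Y/\mathcal X}$ is the zeroth Fitting ideal of $\Omega_{\mathcal Y/\mathcal X}$. It is invertible and multiplicative in towers.

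**Proposition 4.1.** *There is a regular ring $A\supset O_{K'}[y_1,\dots,y_n]$, essentially of finite type over $O_K$ and with fraction field $F'$, with the following properties.*

1. *There is $\tau\in A$ with $\tau^qA=\varpi A$. The $y_i$ make $\mathrm{Spec}\,A/\tau$ a disjoint union of $p$ Zariski locally trivial affine space bundles $\Gamma_1,\dots,\Gamma_p$ over $Z/k'$.*
2. *Let $O'$ be a discrete valuation ring of $F'$ that contains the $y_i$ and dominates $O_{K'}$ with ramification index at most $q$. Then $A\subset O'$.*
3. *The value of $\mathrm{Jac}_{A/O_K[x_1,\dots,x_n]}$ along each $\Gamma_\iota$ is at most a constant $C_0$ independent of $B,u,\eta$.*

*Proof.* Let $A_0$ be the localisation of $O_{K'}[y]$ at $1+\varpi O_{K'}[y]$. Let $A_1$ be its integral closure in the degree $q$ extension $K'(y,z_1,\dots,z_{n-1})$. Let $\tau$ be as in Lemma 2.4.

By (3), that lemma applies at each height one prime of $A_1$ above $\varpi$. So there is only one such prime, it is totally ramified, and $\tau$ is a uniformiser. At the other height one primes the $z_i$ are integral. Therefore
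$$\tau^q/\varpi\in1+\varpi^b\tau A_1\subset A_1^\times. \tag{4}$$
The minimal polynomial $\mathcal E$ of $\tau$ over $A_0$ is Eisenstein, and by (4) its constant term lies in $\varpi A_0^\times$. Hence $A_0[\tau]/\tau=k'[y]$. As $\tau$ lies in the Jacobson radical, $A_0[\tau]$ is regular, and so equals $A_1$.

Next we rewrite the equation for $z_n$. Put
$$\mu=\sum_j\tau^{-b_j}\Phi_j^Q,\qquad \zeta=z_1+\dots+z_n-(\mu+\mu^p+\dots+\mu^{q/p}).$$
By (3), (4) and $\sum_i\beta_i=0$, we have $\sum_if(x_i)\equiv\mu^q\bmod\tau A_1$. Substitute for $z_n$ in $z_n^p-z_n=f(x_n)$. The coefficients of all cross terms lie in $p\varpi^{-c}A_1\subset\tau A_1$. So the minimal polynomial $G$ of $\zeta$ over $\mathrm{Frac}\,A_1$ satisfies
$$G(T)\equiv T^p-T-\mu\mod\tau A_1[T]. \tag{5}$$

Let $I\subset A_1$ be the ideal of $Z\subset\mathrm{Spec}\,A_1/\tau$. Let $A_2$ be the localisation of $A_1[I/\tau]$ at the elements congruent to $1$ modulo $\tau$. Since $Z$ is smooth, $A_2$ is regular and $\mathrm{Spec}\,A_2/\tau$ is an affine space bundle over $Z$. Since $Q>b$, we have $\mu\in\tau A_2$. By (5), the ring $A=A_2[\zeta]$ is finite étale over $A_2$ and is split modulo $\tau$. This proves part 1.

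For part 2, note that $O'\supset A_1$ and that $\tau$ is a uniformiser of $O'$ by (4). Suppose some $\Phi_j$ is a unit of $O'$. The terms of $\mu$ with $\Phi_j$ a non-unit have positive order. So $\mu$ has order $-b_j$ for some $j$, and then (5) forces $\zeta$ to have order $-b_j/p$. This is not an integer. Hence all $\Phi_j$ lie in the maximal ideal, so $I\subset\tau O'$ and $A\subset O'$.

For part 3, the value in question is
$$v(\mathfrak d_{K'/K})+\sum_iv(\rho_{\alpha_i})+v(\mathcal E'(\tau))+\frac{n-\dim Z}{q},$$
where $\mathfrak d_{K'/K}$ is the different. The order $A_0[\varpi^cz_1,\dots,\varpi^cz_{n-1}]\subset A_1$ is a complete intersection. Its different is generated by $\prod_{i<n}\varpi^{c(p-1)}(pz_i^{p-1}-1)$, and each $pz_i^{p-1}-1$ is a unit of $A_1$. Comparing trace duals, we see that $\mathcal E'(\tau)$ divides $\varpi^{c(p-1)(n-1)}$ in $A_1$. ∎

## 5. Weights

Let $X/K$ be integral, smooth and proper, and let $w$ be a prime divisor of $K(X)$. Write $e(w)$ for the order of $\pi$ at $w$. For a non-zero top-degree form $\omega$, write $\omega=\varphi\,\omega_w$, where $\omega_w$ generates the canonical module of $O_w/O_K$. The *weight* of $w$ is $\mathrm{wt}_\omega(w)=v(\varphi)$, where $v$ is $w$ scaled so that $v(\pi)=e$.

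**Lemma 5.1.** *Let $\omega$ be regular on $X$. Suppose $w$ is centred at a regular point $\xi$ of a model. Let $w_1,\dots,w_s$ be the components of the special fibre through $\xi$. Then*
$$e(w_j)\le e(w),\qquad \mathrm{wt}_\omega(w)\ge\min_j\mathrm{wt}_\omega(w_j).$$
*The second inequality is strict unless $w$ is itself a component.*

*Proof.* The local ring $O_\xi$ is factorial. Write $\pi=u\prod g_j^{e(w_j)}$ with $u$ a unit, which gives the first inequality. Write also $\omega=\varphi\prod g_j^{d_j}\,\omega_\xi$, where $\omega_\xi$ is a generator and $\varphi$ is prime to the $g_j$.

The local rings at horizontal primes of height one map to $X$ by properness. So $\omega$ has no horizontal poles, and $\varphi\in O_\xi$. Hence
$$\mathrm{wt}_\omega(w)\ \ge\ \sum_j\frac{e(w_j)\,v(g_j)}{v(\pi)}\,\mathrm{wt}_\omega(w_j)+v(\mathrm{Jac}_{O_w/O_\xi}).$$
The coefficients in the sum are positive and add up to $1$. The last term is non-negative. If it vanishes, then $O_\xi\to O_w$ is unramified. In that case the residue field of $\xi$ has transcendence degree $\dim X$, so $O_\xi=O_w$. ∎

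## 6. Degrees on discs

A Jacobian has only one regular form of top degree up to scalars, so we cannot choose a form that singles out a region. We use instead the degree of a divisor on a disc, taken modulo $p$.

### 6.1. The curve $C$

Fix any $H$ as in §3. By (3) and continuity there is $0<\varepsilon\le1/(qQ\delta)$ such that, for all $i$,
$$v\big(f(x)-f_i(y_{\alpha_i})\big)\ge0\quad\text{whenever }v(y_{\alpha_i})>-\varepsilon. \tag{6}$$

Choose $p^a>m^2$ and let $\phi(s)=s^{p^a}+\pi s+\pi$. This is a separable Eisenstein polynomial. Choose $B'$ prime to $p$ with $B'\varepsilon-e>2v(\mathrm{disc}\,\phi)$. Put $\psi=\pi P^{B'}+\eta'$, where $\eta'\in K_0\cap\pi O_K$. Define $C\subset H\times\mathbb P^1$ by
$$\psi(x)=s/\phi(s).$$

Both sides are separable maps to $\mathbb P^1$, and the right one is étale above $\infty$. Choose $\eta'$ so that their branch loci are disjoint. Then $C$ is smooth. It is an ample divisor in $H\times\mathbb P^1$, so it is geometrically connected. Its genus $g$ is at least $n$.

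By Hensel's lemma, any point of $H$ over a complete field with $v(P(x))\ge0$ lifts to $C$ over the same field. By (3), the same holds for any point of the disc $D_0$. In particular $C(K)\ne\varnothing$, so the Jacobian $J$ is birational over $K$ to $\mathrm{Sym}^gC$. Let $F=K(J)$, and let $\mathcal D$ be the generic effective divisor of degree $g$ on $C_F$.

**Lemma 6.1.** *Let $\mathcal H\supset K'$ be a complete real-valued field. If $C(\mathcal H)$ has a point with $-1<v(y_\alpha)\le-\varepsilon$ for some $\alpha$, then $\phi$ has a root in $\mathcal H$.*

*Proof.* At such a point $v(s/\phi(s))\le e-B'\varepsilon<0$. This forces $v(s)\ge0$, and then $v(\phi(s))>2v(\mathrm{disc}\,\phi)$. Apply Hensel's lemma. ∎

**Definition 6.2.** Consider an effective divisor on $C$ over an algebraically closed valued extension of $K'$. For a non-zero root $\alpha$ of $P$, let $d_\alpha$ be the number of its points with $v(y_\alpha)>-\varepsilon$, counted with multiplicity. For $\gamma\in\mathrm{Gal}(K'/K)$, the divisor has *type $\gamma$* if
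$$d_\alpha\equiv\begin{cases}1&\text{for }\alpha\in\{\gamma\alpha_1,\dots,\gamma\alpha_n\},\\0&\text{for the other non-zero roots,}\end{cases}\pmod p.$$

**Lemma 6.3.** *Suppose a divisor of type $\gamma$ is defined over a complete discretely valued subfield $\mathcal H\supset K$. Then $K'\subset\mathcal H$. If $\gamma=1$, the maximal tame extension $\mathcal H^{\rm t}$ contains an approximate solution.*

*Proof.* Automorphisms of $\bar{\mathcal H}/\mathcal H$ preserve the valuation and the divisor, so they preserve the function $\alpha\mapsto d_\alpha$. Hence they fix $\gamma\alpha_1$, which generates $K'$.

If $\gamma=1$, then for each $i$ the divisor has a closed point of degree prime to $p$ with $v(y_{\alpha_i})>-\varepsilon$. Such a point is defined over $\mathcal H^{\rm t}$. By (6), the coordinates of these points form an approximate solution. ∎

### 6.2. The prime divisor $w$

Start with the valuation $\Gamma_1$ on $F'=K'(H^n)$ from Proposition 4.1. Adjoin indeterminates $x_{n+1},\dots,x_g$, with the Gauss valuation in the coordinates $y_0(x_i)$. Embed the result in a complete discretely valued field $L$ with the same uniformiser and with algebraically closed residue field $\kappa$.

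By §6.1 we obtain points $T_1,\dots,T_g\in C(L)$. The point $T_i$ lies above $D_{\alpha_i}$ for $i\le n$, and above $D_0$ for $i>n$. Their $x$-coordinates are algebraically independent, so they give an embedding $F\subset L$ under which $\mathcal D=\sum T_i$.

Let $w$ be the induced valuation of $F$. The valuation on $K(C^g)$ has residual transcendence degree $g$, and $K(C^g)/F$ is finite. So $w$ is a prime divisor. We record two facts.

- Over $L$, the divisor $\mathcal D$ has type $1$.
- The points $T_1,\dots,T_n$ give an approximate solution in $L$, and its residue $(\bar y_1,\dots,\bar y_n)$ is a generic point of $Z/k'$.

Let $\breve K\subset L$ be the complete subfield generated by $K$ and $W(\kappa)$, and let $\breve K'=\breve KK'$. Then $[\breve K':\breve K]=e$ and $[L:\breve K']=q$.

### 6.3. Persistence of the type

Suppose $w$ is centred at a regular point $\xi$ of a model $\mathcal X$. Together with a uniformiser of $L$, this gives a morphism
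$$\mathrm{Spec}\,O_L\to\mathcal X\times_{O_K}\mathbb A^1_{O_{\breve K}}.$$
Let $S$ be the completed local ring at the image of the closed point. It is faithfully flat over $O_{\mathcal X,\xi}$, and it is regular because $k$ is perfect.

The map $S\to O_L$ is surjective. So its kernel is generated by part of a regular system of parameters, $h=(h_1,\dots,h_l)$. As $F$ embeds in $L$, we have $F\subset S_{(h)}$. For a height one prime $\mathfrak p\ni\pi$ of $S$, let $\mathcal H_{\mathfrak p}$ be the completion of $\mathrm{Frac}\,S$ at $\mathfrak p$.

**Proposition 6.4.** *Let $E$ be $\breve K$ or $\breve K'$. Suppose that $S$ has an $O_E$-algebra structure, extending that over $O_{\breve K}$, for which $S\to O_L$ is $O_E$-linear. Then for every $\mathfrak p$ there is an $E$-embedding $\breve K'\subset\bar{\mathcal H}_{\mathfrak p}$ for which $\mathcal D$ has type $\gamma$, with $\gamma\in\mathrm{Gal}(\breve K'/E)$.*

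*Proof.* We join the point $h=0$ to the primes $\mathfrak p$ by a path of valuations.

*The path.* The ring $S$ is finite over $O_E[[h]]$. Both rings are regular, so $S$ is free, of rank $[L:E]\le m$. Hence $\mathcal B=S_{(h)}\otimes_E\breve K'$ is free of the same rank over $\mathcal A=O_{\breve K'}[[h]]_{(h)}$. For $r\in[0,\infty)$ define
$$v_r\Big(\sum_I c_Ih^I\Big)=\min_I\big(v(c_I)+r|I|\big),$$
and let $v_\infty$ be the value of the constant term. These extend to $\mathcal A$. For each element of $\mathcal A$ the value is continuous in $r\in[0,\infty]$.

Let $K'_r$ be the completed valued field defined by $v_r$. The spectrum of $\mathcal B\otimes_{\mathcal A}\bar K'_r$ consists of $[L:E]$ points $\sigma$, counted with multiplicity. Each gives a divisor $\sigma\mathcal D$, defined over an extension $\mathcal H_\sigma/K'_r$ of degree at most $m$. We claim that the multiset of vectors
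$$\big(d_\alpha(\sigma\mathcal D)\bmod p\big)_\alpha \tag{7}$$
is locally constant in $r$.

*Points in the annuli.* Let $K_r\subset K'_r$ be the field obtained in the same way from $O_{\breve K}[[h]]$. Let $\theta$ be a root of $\phi$. The powers $1,\theta,\dots,\theta^{p^a-1}$ form an orthogonal basis for $v_r$ on $O_{\breve K}[\theta][[h]]$. So they remain linearly independent after completion, and $\phi$ is irreducible over $K_r$.

Now $[\mathcal H_\sigma:K_r]\le m^2<p^a$. By Lemma 6.1, every closed point of $C_{\mathcal H_\sigma}$ with $-1<v(y_\alpha)\le-\varepsilon$ therefore has degree divisible by $p$. Hence (7) does not change if we replace $\varepsilon$ by any $\varepsilon'\in(\varepsilon,1)$.

*Continuity.* Let $\theta_1,\dots,\theta_s$ be the non-zero coefficients of the polynomials $\prod_{T\in\mathcal D}(Y-y_\alpha(T))$, for all $\alpha$. They lie in the field $F\otimes_KK'$, so they are units of $\mathcal B$. Let $\Sigma_r$ be the multiset of points $(v(\sigma\theta_1),\dots,v(\sigma\theta_s))\in\mathbb R^s$.

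For $I\in\mathbb Z^s$, the image of $\Sigma_r$ under $\langle I,\cdot\rangle$ is read off from the Newton polygon of the characteristic polynomial of $\theta^I$ over $\mathcal A$. So this image is continuous in $r$. A finite multiset $\Sigma$ is determined by these images, as one sees by factoring $\prod_{x\in\Sigma}(Y-\langle I,x\rangle)$ as a polynomial in $Y$ and $I$. Thus $\Sigma_r$ is bounded, and its only limit point as $r\to r_0$ is $\Sigma_{r_0}$. In other words, $\Sigma_r$ is continuous.

Given $r_0$, choose $\varepsilon'\in(\varepsilon,1)$ such that no point of any $\sigma\mathcal D$ at $r_0$ has $v(y_\alpha)=-\varepsilon'$. By Newton polygons again, the numbers of points with $v(y_\alpha)>-\varepsilon'$ are constant near $r_0$. This proves the claim.

*The endpoints.* At $r=\infty$ the $\sigma$ are the $E$-embeddings of $L$. So each $\sigma\mathcal D$ has a type in $\mathrm{Gal}(\breve K'/E)$. By the claim, the same is true at $r=0$. There the $\sigma$ induce all extensions to $\mathrm{Frac}\,S$ of the $\pi$-adic valuation of $O_E[[h]]$. These extensions are the valuations at the primes $\mathfrak p$. ∎

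## 7. Main result

### 7.1. Proof of Theorem 1.1

Take $C$ and $w$ from §6, and keep the notation of §6.3.

*Step 1: the field $\breve K'$ embeds in $S[1/\pi]$.* Apply Proposition 6.4 with $E=\breve K$. By Lemma 6.3, the extension $\breve K'/\breve K$ splits over every $\mathcal H_{\mathfrak p}$. So the normalisation of $S\otimes_{O_{\breve K}}O_{\breve K'}$ is unramified over $S$ in codimension one. By Zariski–Nagata purity it is étale. Since $S$ is strictly henselian, it is split.

Hence $O_{\breve K'}$ embeds in $S$. After composing with an automorphism of $\breve K'/\breve K$, we may assume that $S\to O_L$ is $O_{\breve K'}$-linear. Proposition 6.4 with $E=\breve K'$ now shows that $\mathcal D$ has type $1$ over every $\mathcal H_{\mathfrak p}$.

*Step 2: there is a single component.* By Lemma 6.3, each $\mathcal H_{\mathfrak p}^{\rm t}$ contains an approximate solution. By Lemma 2.4, it contains an element of value $1/q$. So $q$ divides $\mathrm{ord}_{\mathfrak p}\varpi$.

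As $S$ is factorial, $\varpi=ut^q$ with $u\in S^\times$ and $t\in S$. The image of $t$ in $L$ is a uniformiser. So $(h,t)$ is a regular system of parameters, and $\mathfrak p=(t)$ is the only height one prime above $\pi$. Write $\mathcal H=\mathcal H_{\mathfrak p}$.

By flatness, $\mathfrak p$ lies above the generic point of a component $\Gamma$ of $\mathcal X_k$. Let $F_\Gamma\subset\mathcal H$ be the completion of $F$ along $\Gamma$. Since $\mathcal D$ is defined over $F$, Lemma 6.3 shows that $K'\subset F_\Gamma$, and that $F_\Gamma^{\rm t}\subset\mathcal H^{\rm t}$ contains an approximate solution.

*Step 3: passage to characteristic $p$.* The parameters $h,t$ give an isomorphism
$$S/p\cong\kappa[[h,t]]/(t^{qv(p)}),$$
where $t^\infty=0$. Lift $u$ to a unit $u^\flat$ of $\kappa[[h,t]]$, and put $\varpi^\flat=u^\flat t^q$. Let $\Lambda$ be the perfect closure of $\kappa[[h]]$. Let $\lambda_0$ be its inclusion in an algebraic closure $\kappa_0$ of its fraction field, and let $\lambda_1:\Lambda\to\kappa$ be given by $h\mapsto0$.

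The field $\mathcal H^{\rm t}$ is obtained from the maximal unramified extension of $\mathcal H$ by adjoining roots of $t$ of order prime to $p$. So we get embeddings
$$O_{\mathcal H^{\rm t}}/p\hookrightarrow O_{\Omega_{\kappa_0}}/t^{qv(p)},\qquad O_L/p\hookrightarrow O_{\Omega_\kappa}/t^{qv(p)},$$
compatible with $\lambda_0$ and $\lambda_1$ respectively, and sending $\varpi$ to $\varpi^\flat$.

Given an approximate solution in $\mathcal H^{\rm t}$ or in $L$, lift the images of the integral elements $\varpi y_i$ and $\varpi^cz_i$. After multiplication by $\varpi^N$, the second condition in (1) is a congruence modulo $\varpi^N$, polynomial over $W(k')$ in these elements and $\varpi$. As $v(p)>N$, the lifts define an approximate solution for $\varpi^\flat$. The integrality and the residues of the $y_i$ are unchanged.

*Step 4: the map to $Z$.* Proposition 2.5 now gives $\mathbf y\in Z(\Lambda)$. By §6.2, its specialisation $\lambda_1(\mathbf y)$ is a generic point of $Z/k'$. Hence so is $\mathbf y$.

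Every approximate solution in $F_\Gamma^{\rm t}$ has residue $\lambda_0(\mathbf y)$. The group $\mathrm{Gal}(F_\Gamma^{\rm t}/F_\Gamma)$ permutes these solutions, and it surjects onto the absolute Galois group of $k(\Gamma)$. Therefore $\lambda_0(\mathbf y)\in Z(k(\Gamma))$.

This point is a dominant rational map $\Gamma\dashrightarrow Z$ over $k'$. Extending scalars to $\bar k$ proves the theorem. ∎

### 7.2. Proof of Theorem 1.2

We choose $B$ and a regular form on $H^n$ so that one of the $\Gamma_\iota$ has least weight. Let
$$\chi=\mathrm{Tr}_{K'/K}\prod_i\chi_{\alpha_i}(x_i)\in K[x_1,\dots,x_n].$$
Then $v(\chi)=0$ on the Galois conjugates of $\Delta$, and $v(\chi)\ge1$ on every other product of $n$ of the discs $D_\alpha$.

Fix an integer $M>C_0$. Put $dx=dx_1\wedge\dots\wedge dx_n$ and
$$\omega=\frac{\chi^M\,dx}{\prod_i\Psi(x_i)\,(pz_i^{p-1}-1)} .$$
By Lemma 3.1, this form is regular on $H^n$ when $B$ is large.

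Let $w'$ be any prime divisor of $K(H^n)$ with $e(w')\le m$. Put $t_i=\max(0,-v(P(x_i)))$ and $t=\sum t_i$. Each $t_i$ is either $0$ or at least $1/q$, and $v(x_i)\ge-t_i$. So there is a constant $C_1$, independent of $w'$ and $B$, such that
$$v(\Theta(x_i))\ge-C_1t_i\ \text{ if }t_i>0,\qquad v(\chi)\ge-C_1t\ \text{ if }t>0.$$

For large $B$ we have $v(\Psi(x_i))\le-Bt_i/2$, with equality if $t_i=0$. It follows that $v(f(x_i))\ge-c$ in all cases, so $pz_i^{p-1}-1$ is a unit. Comparing with the smooth model $(\mathbb P^1_{O_K})^n$ gives $\mathrm{wt}_{dx}(w')\ge-2t$. There are three cases.

1. If $t>0$, then $\mathrm{wt}_\omega(w')\ge(B/2-MC_1-2)\,t$. We choose $B$ so large that this always exceeds $C_0$.
2. If $t=0$ and $(x_1,\dots,x_n)$ lies in no conjugate of $\Delta$, then $\mathrm{wt}_\omega(w')\ge M>C_0$.
3. Otherwise, extend $w'$ to $F'$ so that $(x_1,\dots,x_n)\in\Delta$. By Krasner's lemma the completion does not change, so neither do $e(w')$ and the weight. By part 2 of Proposition 4.1, the extension is centred on $\mathrm{Spec}\,A$. Lemma 5.1, applied to $H^n_{K'}$ regarded as a $K$-variety, gives $\mathrm{wt}_\omega(w')\ge\min_\iota\mathrm{wt}_\omega(\Gamma_\iota)$.

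Choose $\Gamma_\iota$ of least weight, and let $w$ be its restriction to $K(H^n)$. Again the completions agree. So $e(w)=m$, and the residue field of $w$ is purely transcendental over $k'(Z)$. Along $\Gamma_\iota$ the form $\omega$ is a unit times $dx$, so $\mathrm{wt}_\omega(w)\le C_0$ by part 3 of Proposition 4.1.

Thus $w$ has least weight among all prime divisors $w'$ with $e(w')\le e(w)$. By Lemma 5.1, it is a component of every model that is regular at its centre. ∎

Corollary 1.3 follows, since the components of a strict normal crossings fibre are regular, and hence smooth over the perfect field $k$.
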